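\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Distortion of rotating nonsingular black hole shadows and a bound on the spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotating nonsingular black holes are usually modeled by replacing the mass $M$ of the Kerr metric with a function $m(r)$, and plots for particular models show shadows that are more distorted than the Kerr shadow. We prove that this follows from the strong energy condition outside the horizon. For every mass function that obeys it, and every spin $a$ and inclination $\theta_0$, the shadow rescaled to a fixed height lies inside the rescaled Kerr shadow. Hence a Kerr fit to the distortion never underestimates $a/M$. If the axis ratio of the shadow is $D\geq\sqrt3/2$, we obtain the sharp bound $a\sin\theta_0/M\leq(4D^2-1)\sqrt{1-D^2}$. For a family that contains $m=Me^{-k/r}$ and the Bardeen, Hayward and Kerr-Newman black holes, the rescaled shadows are nested and the distortion increases strictly with the deviation parameter $k$, up to and including extremality. The dominant energy condition is not enough: it allows a rotating black hole whose shadow is an exact disk at every inclination.
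\end{abstract}

\maketitle

\section{Introduction}
The spin of an astrophysical black hole is much harder to measure than its mass, and the shadow offers a purely geometric route to it. Bardeen \cite{Bardeen} showed that rotation flattens one side of the shadow. Hioki and Maeda \cite{HM} described this by a radius $R_s$ and a distortion parameter $\delta_s$, from which the spin can be read, and Tsupko \cite{Tsupko} related the spin of a nearly extremal black hole to the axis ratio $D$. Horizon-scale imaging \cite{EHT} has made such methods topical. They assume, however, that the metric is the Kerr metric.

Widely used alternatives are the rotating nonsingular black holes \cite{BM,Ghosh}, which belong to the G\"urses-G\"ursey class \cite{GG} of metrics with a mass function $m(r)$. Amir and Ghosh \cite{AG} studied the case $m=Me^{-k/r}$. From plots for selected spins they concluded that $R_s$ falls and $\delta_s$ rises with $k$. Similar trends were found numerically in other models and used for parameter estimation \cite{AAAG,KG}. In particular, Li and Bambi \cite{LB} and Tsukamoto, Li and Bambi \cite{TLB} observed that a Bardeen black hole has the same distortion as a Kerr black hole of higher spin.

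On the analytic side, Tsukamoto \cite{Tsukamoto} gave the contour for general $m(r)$ in parametric form. Gralla and Lupsasca \cite{GL} described the Kerr contour by its support function, which they found explicitly for an equatorial observer. Kobialko and Gal'tsov \cite{Kob} expanded the observables to fifth order in the spin for small deviations from Kerr. Yan, Li and Yue \cite{Yan} kept the full spin dependence and worked to first order in the deviation. Energy conditions bound the size of the shadow in spherical symmetry \cite{YL,Walia}, and Feng and L\"u \cite{FL} verified size inequalities for several rotating solutions. To our knowledge, no general inequality for the \emph{shape} has been proved at finite spin and finite deviation.

Here we prove such inequalities. We rescale every shadow to the same height and compare the resulting sets, which orders $\delta_s$, $D$ and all the normalized widths at once. Under the strong energy condition outside the horizon, the rescaled shadow for an arbitrary $m(r)$ lies inside that of Kerr (Theorem~\ref{t:kerr}), and this gives a sharp upper bound on the spin (Theorem~\ref{t:spin}). For a family containing the standard nonsingular models, the rescaled shadow shrinks monotonically with $k$ (Theorem~\ref{t:k}). In particular, both findings of Ref.~\cite{AG} hold for all spins and all off-axis observers. The main tool is a comparison theorem for two shadows (Theorem~\ref{t:comp}). No expansion or numerical computation is used.

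Section~\ref{s:metric} introduces the metrics and the energy conditions, and Sec.~\ref{s:geo} treats the photon orbits. Shadows are constructed and compared in Sec.~\ref{s:shadow}. The results are applied to the spin in Sec.~\ref{s:spin} and to the energy emission rate in Sec.~\ref{s:ee}. Section~\ref{s:end} gives a summary.

\section{Rotating nonsingular black holes}\label{s:metric}
In geometrized units and Boyer-Lindquist coordinates, the metric is \cite{GG}
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\phi\right)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2,
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-2rm(r)$. We assume that $\Delta$ has a largest zero $r_+>0$, which may be degenerate, that $m$ is $C^2$ for $r\geq r_+$, and that $m\to M<\infty$ at infinity. Only the region $r\geq r_+$ is used. We take $a>0$ unless stated otherwise, and a prime means $d/dr$.

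\subsection{Energy conditions}
The density and principal pressures of the metric (\ref{metric}) are \cite{GG,Bur}
\begin{equation}\label{stress}
8\pi\varepsilon=-8\pi P_r=\frac{2r^2m'}{\Sigma^2},\qquad 8\pi P_\perp=\frac{2r^2m'}{\Sigma^2}-\frac{(rm)''}{\Sigma}.
\end{equation}
The strong energy condition requires $P_\perp\geq0$, which in the equatorial plane reads
\begin{equation}\label{sec}
m''\leq0\qquad(r\geq r_+).
\end{equation}
We call a black hole \emph{admissible} if Eq.~(\ref{sec}) holds. The violation of the strong energy condition in a nonsingular core is irrelevant to this definition.

A concave function with a finite limit is nondecreasing. Since $2m(r_+)=r_++a^2/r_+$, we have $a\leq m\leq M$. The inequality $\Delta'(r_+)\geq0$, which holds for any $m$, gives
\begin{equation}\label{hor}
m-rm'\geq a^2/r_+>0\qquad\text{at } r=r_+ .
\end{equation}
Moreover, $(m-rm')'=-rm''\geq0$. Therefore, outside an admissible black hole,
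\begin{equation}\label{ntau}
n\equiv\frac{rm'}{m}\in[0,1),\qquad \tau\equiv-\frac{r^2m''}{m-rm'}\geq0 .
\end{equation}
Both quantities vanish for Kerr.

\subsection{A family of models}
Our examples are
\begin{equation}\label{family}
m=M\left[1+\gamma(k/r)^\nu\right]^{-1/\gamma},\qquad k\geq0,\quad \nu>0,\quad \gamma\leq\nu/2,
\end{equation}
on the half-line where the bracket is positive. For $\gamma=0$ this means $m=Me^{-(k/r)^\nu}$. The black hole of Refs.~\cite{Ghosh,AG} has $(\nu,\gamma)=(1,0)$. The Kerr-Newman, Bardeen and Hayward black holes have $(1,-1)$, $(2,2/3)$ and $(3,1)$, and the regular mass functions of Fan and Wang \cite{FW} are also included. Differentiation gives
\begin{equation}\label{nfam}
n=\frac{\nu(k/r)^\nu}{1+\gamma(k/r)^\nu},\qquad rn'=-n(\nu-\gamma n),\qquad
\tau=n\left[1+\nu+\frac{(\nu-\gamma)n}{1-n}\right].
\end{equation}
If there is a horizon, then $n<1$ on it by Eq.~(\ref{hor}), and hence also outside it. Thus every black hole of this family is admissible, and $n$ and $\tau$ are increasing functions of $k/r$ in the exterior.

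\section{Geodesics in nonsingular black holes}\label{s:geo}
The Hamilton-Jacobi equation separates for every $m(r)$ \cite{AG,Tsukamoto}. Let $E$, $L_z$ and $\mathcal K$ be the energy, angular momentum and Carter constant of a photon, and put $\chi=L_z/E$ and $\zeta=\mathcal K/E^2$. The square of the radial velocity is $E^2\mathcal R/\Sigma^2$, where
\begin{equation}\label{R}
\mathcal R=(r^2+a^2-a\chi)^2-\Delta\left[\zeta+(\chi-a)^2\right].
\end{equation}
For an observer at inclination $\theta_0\leq\pi/2$ we write
\begin{equation}
s=a\sin\theta_0,\qquad c=a\cos\theta_0,\qquad z=r^2+c^2,
\end{equation}
and use $z$ as the radial variable. A subscript $z$ denotes a derivative, and $z_+$ is the horizon. For an admissible black hole,
\begin{equation}\label{p}
p\equiv\Delta_z=1-\frac{m(1+n)}{r},\qquad p_z=\frac{m(1-n)(1+\tau)}{2r^3}>0 ,
\end{equation}
so $0<p<1$ for $z>z_+$.

At a spherical photon orbit, where $\mathcal R=\mathcal R_z=0$, one finds $\mathcal R_{zz}=2-4\Delta p_z/p^2$. Stable orbits with $\mathcal R_{zz}<0$ are therefore absent if
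\begin{equation}\label{U}
p^2\geq2\Delta p_z,\qquad\text{that is,}\qquad \sqrt\Delta\ \text{ is concave in } z .
\end{equation}
This inequality is true at $z_+$, and $(p^2-2\Delta p_z)_z=-2\Delta p_{zz}$. For the family (\ref{family}) we have $(1-n)(1+\tau)=1-n^2+n(\nu-\gamma n)$, and Eq.~(\ref{nfam}) gives
\begin{equation}
r(p_z)'=-\frac{m}{2r^3}\left[(3-n)(1-n^2)+n(\nu-\gamma n)(3-3n+\nu-2\gamma n)\right]<0 .
\end{equation}
Hence the whole family, Kerr included, satisfies Eq.~(\ref{U}). A general admissible black hole need not do so, and we deal with that case in Sec.~\ref{s:kerr}.

\section{Nonsingular black hole shadows}\label{s:shadow}
A distant observer assigns to a photon the celestial coordinates $\alpha=-\chi\csc\theta_0$ and $\beta=\pm(\zeta+c^2-\chi^2\cot^2\theta_0)^{1/2}$ \cite{Bardeen}. With $x=\alpha+s$ and $\rho=(x^2+\beta^2)^{1/2}$, Eq.~(\ref{R}) becomes $\mathcal R=(z+sx)^2-\Delta\rho^2$. The shadow, including its contour, consists of the points for which $\mathcal R\geq0$ throughout the exterior. For such points $z+sx$ cannot change sign, so the shadow is
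\begin{equation}\label{S}
S=\left\{(x,\beta):\ \rho\sqrt{\Delta(z)}-sx\leq z\ \text{ for all } z\geq z_+\right\}.
\end{equation}
Each constraint is convex, and it defines an ellipse when $\Delta>s^2$. Thus $S$ is compact, convex and symmetric in $\beta$. Lowering $m$ raises $\Delta$ and does not move the horizon outward. At fixed $a$ and $\theta_0$ we therefore have
\begin{equation}\label{nest}
m_2\leq m_1\quad\Longrightarrow\quad S_2\subset S_1 .
\end{equation}
This elementary inclusion says nothing about the shape.

\subsection{Nonrotating case}
If $a=0$, or if the observer is on the axis, then $s=0$ and $S$ is a disk of radius $\min z/\sqrt\Delta$. There is no distortion, and for the family (\ref{family}) the radius decreases strictly with $k$. From now on $s>0$.

\subsection{Rotating case}\label{s:rot}
Consider an admissible black hole that satisfies Eq.~(\ref{U}). As in Ref.~\cite{GL}, we describe the shadow by its support function $h(\varphi)=\max_S(x\cos\varphi+\beta\sin\varphi)$. Define the following functions of $z$:
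\begin{equation}\label{defs}
v=\sqrt{pz-\Delta+s^2},\qquad H=\frac zv,\qquad y=\frac{pH}{2},\qquad \sigma=y-v,\qquad N=\frac{2v}{p}.
\end{equation}
Since $(v^2)_z=zp_z$, the function $v$ is increasing, and $v\geq s$. The definitions give
\begin{equation}\label{ids}
\Delta=y^2+s^2-\sigma^2,\qquad z=Ny,\qquad \frac NH=1-\frac\sigma y,\qquad dv=\frac H2\,dp,\qquad d\sigma=\frac p2\,dH .
\end{equation}
We also need two quantities that involve the mass function only through $n$ and $\tau$. From $v^2=2mr-(1-p)z$ and Eq.~(\ref{p}),
\begin{align}
b&\equiv\frac{v^2}{1-p}=\frac{1-n}{1+n}\left(z-\frac{2c^2}{1-n}\right),\label{b}\\
\lambda&\equiv\frac{d\ln H}{d\ln v}=\frac{2v^2}{z^2p_z}-1=\frac{4}{1+\tau}\left(1-\frac{c^2}{z}\right)\left(1-\frac{2c^2}{(1-n)z}\right)-1 .\label{lambda}
\end{align}
All the factors here are positive, because $b>0$. As functions of $(z,c,n,\tau)$, both $b$ and $\lambda$ are thus nondecreasing in $z$ and nonincreasing in $c$, $n$ and $\tau$.

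Equation~(\ref{U}) says that $1+\lambda\geq\Delta/y^2$, or
\begin{equation}\label{Gamma}
\Gamma\equiv\lambda y^2\geq s^2-\sigma^2 .
\end{equation}
Since $d\sigma=\lambda y\,d\ln v$, the function $\sigma(z)$ increases strictly wherever $|\sigma|<s$. At the horizon $\sigma=-(v^2+s^2)/2v\leq-s$, while $\sigma\to\infty$ at infinity because $v^2\leq2Mr$. So $\sigma$ crosses the interval $(-s,s)$ exactly once, and we use it there as the independent variable. With a dot for $d/d\sigma$, Eq.~(\ref{ids}) yields
\begin{equation}\label{ode}
\dot H=\frac2p=\frac Hy,\qquad \frac{\dot v}{v}=\frac y\Gamma,\qquad \frac{\dot p}{p}=\frac v\Gamma,\qquad \frac{\dot N}{N}=\frac\sigma\Gamma,\qquad \ddot H=-\frac N\Gamma,\qquad N=H-\sigma\dot H .
\end{equation}

Given $0<\varphi<\pi$, choose $z$ so that $\sigma=s\cos\varphi$, and consider the point
\begin{equation}\label{point}
(x,\beta)=\left(2s/p+N\cos\varphi,\ N\sin\varphi\right).
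\end{equation}
By Eq.~(\ref{ids}) it has $\rho=2\sqrt\Delta/p$ and $z+sx=2\Delta/p$. The convex function $\tilde z\mapsto\tilde z+sx-\rho\sqrt{\Delta(\tilde z)}$ therefore has a double zero at $z$. It is nonnegative, so the point lies in $S$. The point also saturates the convex constraint labeled by $z$, whose gradient there is $v(\cos\varphi,\sin\varphi)$. Hence it realizes the maximum that defines $h$, and this maximum is $2(\sigma+v)/p=H$. We obtain
\begin{equation}\label{support}
h(\varphi)=H(s\cos\varphi),
\end{equation}
where $H$ is extended to $\sigma=\pm s$ by continuity. For Kerr seen from the equator, $v^2=Mr$ and $H=v^3/M^2=2\sigma+3v$, so that
\begin{equation}\label{kerrH}
H=2\sigma+6M\cos\left[\tfrac13\arccos(\sigma/M)\right].
\end{equation}
This is the case solved in Ref.~\cite{GL}.

Since $h$ is differentiable at $\pi/2$, the top of the shadow is a single point, with $x_t=s\dot H(0)$ and $\beta_t=H(0)=N(0)$. It saturates a constraint in Eq.~(\ref{S}), so $\beta_t$ drops strictly if $m$ is lowered strictly. We define the \emph{rescaled shadow} $\hat S$ by shifting $S$ horizontally by $-x_t$ and dividing by $\beta_t$. Its support function is $\hat H(s\cos\varphi)$, where
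\begin{equation}\label{Hhat}
\hat H(\sigma)=\frac{H(\sigma)-\sigma\dot H(0)}{\beta_t}=1-\sigma\int_0^\sigma\left[\frac{N(u)}{\beta_t}-1\right]\frac{du}{u^2}.
\end{equation}
The second form holds because the derivative of $(H-\beta_t)/\sigma$ is $-(N-\beta_t)/\sigma^2$.

The set $\hat S$ extends a distance $w_\pm=\hat H(\pm s)$ to the right and to the left. Concavity of $H$ gives $w_\pm\leq1$. Also $w_+>0$, since $\hat H\geq(1-\sigma^2/s^2)^{1/2}$ and the slope of $\hat H$ is bounded below. The observable $R_s$ is the radius of the circle through the top, bottom and rightmost points of $S$, and $\delta_sR_s$ is the gap between that circle and $S$ on the left \cite{HM}. With $D$ the ratio of the width to the height,
\begin{equation}\label{obs}
R_s=\frac{\beta_t}{2}\left(w_++\frac1{w_+}\right),\qquad D=\frac{w_++w_-}{2},\qquad \delta_s=2-\frac{4D}{w_++1/w_+}.
\end{equation}
When $\hat S$ shrinks, $D$ decreases and $\delta_s$ increases. Both changes are strict unless $w_+$ and $w_-$ stay the same.

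\subsection{Comparison of two shadows}\label{s:comp}
Take two admissible black holes that satisfy Eq.~(\ref{U}), observed with $s_1=s_2=s$ and $c_2\geq c_1$. Regard $n_i$ and $\tau_i$ as functions of $z=r^2+c_i^2$, and assume the following.
\begin{itemize}
\item[(i)] $n_1$ and $\tau_1$ are nonincreasing.
\item[(ii)] $n_2(\tilde z)\geq n_1(z)$ and $\tau_2(\tilde z)\geq\tau_1(z)$ whenever $\tilde z\leq z$ lie outside the respective horizons.
\item[(iii)] The second shadow is not taller than the first: $H_2(0)\leq H_1(0)$.
\end{itemize}
By Eqs.~(\ref{b}) and (\ref{lambda}), $\lambda_1$ is then nondecreasing, and
\begin{equation}\label{order}
b_2(\tilde z)\leq b_1(z),\qquad\lambda_2(\tilde z)\leq\lambda_1(z)\qquad(\tilde z\leq z).
\end{equation}
We compare the black holes at the same $\sigma\in(-s,s)$, that is, at contour points with the same normal. In view of Eq.~(\ref{Hhat}), the aim is to show that $N/\beta_t$ is at least as large for the second as for the first.

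\emph{Step 1: the orbits.} Consider the function
\begin{equation}
\Psi(z)\equiv\frac{z^2}{b}+2z=H(H-2\sigma),\qquad d\Psi=2\left[(1-p)H+v\right]\lambda H\,d\ln v .
\end{equation}
It is positive, so $H>2\sigma$. We have $\lambda_1(z_1)>0$ by Eq.~(\ref{Gamma}), and $\lambda_1$ is nondecreasing. Hence $\Psi_1$ has a continuous positive derivative for $z\geq z_1$. If $z_2\geq z_1$, then Eq.~(\ref{order}) gives $\Psi_1(z_2)\leq\Psi_2(z_2)$, and so
\begin{equation}\label{Psi}
0\leq\Psi_1(z_2)-\Psi_1(z_1)\leq(H_2-H_1)(H_1+H_2-2\sigma).
\end{equation}
It follows that $H_2\leq H_1$ implies $z_2\leq z_1$. The identity
\begin{equation}
\frac{v^2}{b}+\frac{2v(v+\sigma)}{z}=(1-p)+p=1,
\end{equation}
together with $b_2\leq b_1$, then excludes $v_2>v_1$. Using $y=v+\sigma>0$ and Eq.~(\ref{order}), we arrive at
\begin{equation}\label{step1}
H_2\leq H_1\quad\Longrightarrow\quad z_2\leq z_1,\quad v_2\leq v_1,\quad\Gamma_2\leq\Gamma_1 .
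\end{equation}
All three inequalities are strict if $H_2<H_1$.

\emph{Step 2: the support functions.} Put $g=\ln(H_2/H_1)$. Then $g(0)\leq0$ and $\dot g=(v_1-v_2)/(y_1y_2)$. By Eq.~(\ref{step1}), $\dot g\geq0$ wherever $g\leq0$. Hence $g$ cannot fall below $g(0)$ as $\sigma$ increases from zero.

Where $g>0$, either $z_2<z_1$ or Eq.~(\ref{Psi}) applies. On any compact interval of $\sigma$ this gives $z_2-z_1\leq C_1g$ for a positive constant $C_1$. Since $v=z/H$, we also have $v_2-v_1\leq(z_2-z_1)/H_1$ at these points, and therefore $\dot g\geq-C_2g$. So $ge^{C_2\sigma}$ is nondecreasing while it is positive, and a positive value of $g$ at some $\sigma<0$ would force $g(0)>0$. We conclude that
\begin{equation}\label{step2}
g\leq0\quad(\sigma\leq0),\qquad g\geq g(0)\quad(\sigma\geq0).
\end{equation}

\emph{Step 3: the functions $N$.} Put $f=\ln(N_2/N_1)-g(0)$, so that
\begin{equation}
f(0)=0,\qquad \dot f=\sigma\left(\frac1{\Gamma_2}-\frac1{\Gamma_1}\right).
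\end{equation}
For $\sigma<0$, Eqs.~(\ref{step1}) and (\ref{step2}) give $\dot f\leq0$, and hence $f\geq0$. At a point with $\sigma>0$ and $f<0$, we would have
\begin{equation}
N_2/N_1<e^{g(0)}\leq\min(1,\,H_2/H_1).
\end{equation}
Then $N/H=1-\sigma/y$ gives $y_2<y_1$, and $z=Ny$ gives $z_2<z_1$. By Eq.~(\ref{order}), $\Gamma_2<\Gamma_1$ and $\dot f>0$. Thus $f$ cannot become negative, and $f\geq0$ on $(-s,s)$. Equation~(\ref{Hhat}) now gives $\hat H_2\leq\hat H_1$, which for convex sets means $\hat S_2\subset\hat S_1$.

\emph{Step 4: equality.} Suppose that the two shadows have the same $w_+$ and the same $w_-$. By Eq.~(\ref{Hhat}), $f$ vanishes identically, so $\hat H_2=\hat H_1$ and $\Gamma_2=\Gamma_1$. Equation~(\ref{step2}) and the strict form of Eq.~(\ref{step1}) then force $H_2=H_1$ for $\sigma\leq0$. Hence $\beta_t$ and $x_t$ also agree, and $S_2=S_1$. We have proved the following.

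\begin{theorem}\label{t:comp}
Under the assumptions of this subsection, $\hat S_2\subset\hat S_1$, $D_2\leq D_1$ and $\delta_{s,2}\geq\delta_{s,1}$. Both inequalities are strict unless $S_2=S_1$.
\end{theorem}

We shall need a slightly weaker regularity assumption on the second black hole. It is enough that $m_2$ be concave and $C^1$, with $m_2'$ locally Lipschitz for $r>r_+$. Relations that contain $p_z$, $\tau$, $\lambda$ or $\Gamma$ then hold almost everywhere. By Eq.~(\ref{Gamma}), the map $z\mapsto\sigma$ is locally bi-Lipschitz where $|\sigma|<s$. All the functions differentiated above are locally Lipschitz, so the arguments of Secs.~\ref{s:rot} and \ref{s:comp} are unchanged.

\subsection{Dependence on the parameter $k$}
Take two members of the family (\ref{family}) with $k_2>k_1$, all other parameters being equal. Conditions (i) and (ii) hold because $n$ and $\tau$ increase with $k/r$. Condition (iii) holds strictly because $m_2<m_1$. Theorem~\ref{t:comp} thus settles the behavior of $\hat S$, $D$ and $\delta_s$.

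The radius $R_s$ needs a separate argument, since in Eq.~(\ref{obs}) the factor $\beta_t$ falls while $w_++1/w_+$ rises. We give it for $m=Me^{-k/r}$, where $n=k/r$.

We first bound $s$ in terms of the values of $v$ and $\lambda$ at $\sigma=0$. For $k>0$ the quantity $rp_z$ is proportional to $n^2e^{-n}(1+n-n^2)$, whose logarithmic derivative with respect to $n$ is at least $2/n-2>0$. So $rp_z$ decreases outward, as it also does for $k=0$. Then $\sqrt z\,p_z$ decreases too, and $p$ is concave in $\sqrt z$. At $\sigma=0$ we have $pz=2v^2$, $\Delta=v^2+s^2$ and $1+\lambda=p/(zp_z)$. We substitute $\tilde z=(1-u)^2z$ in $\Delta=\int_{z_+}^zp\,d\tilde z$ and bound $p$ by its tangent line in $u$. This gives
\begin{equation}
\frac{s^2}{v^2}\leq4\int_0^1(1-u)\max\left(1-\frac{2u}{1+\lambda},0\right)du-1=
\begin{cases}(4\lambda-\lambda^2-1)/6,&\lambda\leq1,\\ (3\lambda-1)/(3\lambda+3),&\lambda\geq1.\end{cases}
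\end{equation}
Using $(\lambda-1)^2\geq0$ and $(2\lambda-1)^2\geq0$, we find in both cases
\begin{equation}\label{sbound}
s^2\leq\frac{\Gamma(0)}{3},\qquad s\leq\frac{\lambda(0)v(0)}{\sqrt2}.
\end{equation}
Now fix $0<\sigma<s$ and write $w=\hat H(\sigma)$. Since $\Gamma$ is increasing, Eqs.~(\ref{ode}) and (\ref{sbound}) give $N\leq e^{1/6}\beta_t$ and $-\ddot H\leq e^{1/6}\beta_t/\Gamma(0)$ on $[0,\sigma]$. Hence $1-w\leq e^{1/6}/6<1/5$.

Next we vary $k$ at fixed $\sigma$. The dependence is smooth by the implicit function theorem, because $d\sigma/dz>0$. The definitions (\ref{defs}) imply
\begin{equation}
z^2+2\sigma zH-H^2(z-2mr)=0 .
\end{equation}
The partial derivatives of the left side with respect to $z$, $H$ and $k$ are $0$, $-2zy$ and $-2mH^2$. Therefore
\begin{equation}
\partial_kH=-W,\qquad W=\frac{2m}{pv}.
\end{equation}
The function $W$ decreases with $\sigma$, because both $p$ and $v^2/m^2=(r/m)[1-n-(1+n)c^2/r^2]$ increase. As $m$ is nondecreasing, Eq.~(\ref{ode}) gives $-\dot W/W\leq2/(\lambda v)$ at $\sigma=0$. With Eq.~(\ref{sbound}) we obtain $W(\sigma)-\sigma\dot W(0)\leq(1+\sqrt2)W(0)$. Since $4/5<w\leq1$,
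\begin{align}
\partial_k\left[\frac{\beta_t}{2}\left(w+\frac1w\right)\right]
&=-\frac{W(0)}{w}+\frac12\left(\frac1{w^2}-1\right)\left[W(\sigma)-\sigma\dot W(0)\right]\nonumber\\
&\leq-\left[1-\tfrac{9}{32}(1+\sqrt2)\right]W(0)<-\tfrac14W(0).
\end{align}
The last bound does not depend on $\sigma$. Integrating over $k$ and letting $\sigma\to s$, we see that $R_s$ decreases strictly.

\begin{theorem}\label{t:k}
In the family (\ref{family}), fix $M$, $\nu$, $\gamma$, $a>0$ and $0<\theta_0\leq\pi/2$. Let $k$ increase through the values for which there is a horizon, the extremal one included. Then both $S$ and $\hat S$ shrink as sets, $D$ decreases strictly, and $\delta_s$ increases strictly. For $m=Me^{-k/r}$, the radius $R_s$ also decreases strictly.
\end{theorem}

\subsection{Arbitrary mass function}\label{s:kerr}
If the first black hole in Theorem~\ref{t:comp} is Kerr, conditions (i) and (ii) reduce to Eq.~(\ref{ntau}). It remains to remove the assumption (\ref{U}) on the second black hole, which may have stable photon orbits and a shadow with cusps. We use a concave envelope, in the spirit of the Maxwell construction applied to cusps in Ref.~\cite{Qian}.

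Let $m$ be admissible, let $q=\sqrt\Delta$, and let $\bar q$ be the least concave function of $z\geq z_+$ with $\bar q\geq q$. Define $\bar m$ by $\bar q^2=r^2+a^2-2r\bar m$. Equation~(\ref{S}) asks that the affine function $(z+sx)/\rho$ lie above $q$, which is the same as lying above $\bar q$. Thus $\bar m$ has the same shadow as $m$, and it satisfies Eq.~(\ref{U}). We check that it is admissible.

The Kerr function $\sqrt\Delta$ of mass $m(r_+)$ is concave, vanishes at $z_+$ and lies above $q$. Hence $m(r_+)\leq\bar m\leq m$, and the horizon is unchanged. On each maximal interval where $\bar q>q$, the function $\bar q$ is affine. These intervals are bounded, since $\bar q\sim\sqrt z$, and so $\bar m\to M$. At the remaining points $z>z_+$, the function $\bar q$ is tangent to $q$. Its slope is therefore locally Lipschitz, and $\bar m''=m''\leq0$ at almost all of these points. On an affine piece we can write $\bar q=Ar^2+B$, which gives
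\begin{equation}\label{bridge}
r^3\bar m''=a^2-B^2-3A^2r^4 .
\end{equation}
At the left end of the piece, $\bar m$ is tangent to $m$ from below. This is so even if that end is $z_+$, because then $0\leq\Delta\leq A^2(z-z_+)^2$. Thus $\bar m''\leq m''\leq0$ at the left end, and Eq.~(\ref{bridge}) keeps $\bar m''\leq0$ along the piece. So $\bar m$ is concave and has the regularity stated after Theorem~\ref{t:comp}. Together with $a\leq M$ and Eq.~(\ref{nest}), this proves our main result.

\begin{theorem}\label{t:kerr}
Let $S$ be the shadow of any admissible black hole, with $s>0$. Let $S_K$ be a Kerr shadow with $s_K=s$ and $c_K\leq c$ that is at least as tall as $S$. Then
\begin{equation}
\hat S\subset\hat S_K,\qquad D\leq D_K,\qquad \delta_s\geq\delta_{s,K},
\end{equation}
and both inequalities are strict unless $S=S_K$. In particular, this holds for the Kerr shadow with the same $M$, $a$ and $\theta_0$.
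\end{theorem}

The strong energy condition cannot be replaced here by the dominant one. Put $\mu=rm$. By Eq.~(\ref{stress}), the dominant energy condition holds at all latitudes if
\begin{equation}\label{dec}
0\leq(r^2+a^2)\mu''\leq4(r\mu'-\mu).
\end{equation}
Choose units with $a=1$, and take $\mu=(2r^2+7)/5$ for $3\leq r\leq31$. Then $\Delta=(r^2-9)/5$, and Eq.~(\ref{dec}) reduces to $r^2\geq8$. Beyond $r=31$, let $\mu''$ decrease smoothly to zero over a finite interval, after which the metric is Kerr-Newman. Equation~(\ref{dec}) persists, since the difference of its last two members has the derivative $2r\mu''-(r^2+1)\mu'''\geq0$. Also $(r^2-9)/5\leq\Delta\leq r^2$, so $r_+=3$.

For $r\leq31$, both $p=1/5$ and $v^2=(9+c^2)/5+s^2<4$ are constant, and $\sigma$ covers $(-s,s)$ at values $z<60$. The points (\ref{point}) thus lie on a circle, with $\rho<30$. They satisfy the constraints with $r\leq31$ by concavity of $\sqrt\Delta$, and the others because $30(r+1)<r^2$. The argument of Sec.~\ref{s:rot} gives $h=10v+10s\cos\varphi$. This rotating black hole obeys the dominant energy condition throughout its exterior, and its shadow is an exact disk at every inclination.

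\section{Bound on the spin}\label{s:spin}
Suppose that a Kerr black hole with parameters $M_K$ and $a_K$, seen at the same inclination, reproduces the value of $\delta_s$ or of $D$ of an admissible black hole. Rescale it by the factor $a/a_K$, which leaves its shape unchanged. By the strict inequalities in Theorem~\ref{t:kerr}, the resulting Kerr shadow cannot be taller than $S$. Hence $a\leq a_K$ if the fit also reproduced the height. Moreover, the new mass $aM_K/a_K$ cannot exceed $M$, because a Kerr black hole with spin $a$ and a mass above $M$ has a taller shadow than $S$.

Theorem~\ref{t:kerr} also gives a bound that needs no knowledge of the inclination. Compare $S$ with the equatorial shadow of a Kerr black hole with spin $s$ and mass $M_1=\max[s,\beta_t/(3\sqrt3)]$. By Eq.~(\ref{kerrH}), this shadow has the half-height $3\sqrt3M_1\geq\beta_t$, and
\begin{equation}\label{DK}
D\leq D_K=\cos\left[\tfrac13\arcsin(s/M_1)\right].
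\end{equation}
The expansion $1/D_K=1+j^2/18+41j^4/1944+\dots$, with $j=s/M_1$, agrees with Ref.~\cite{Kob}. If $s>\beta_t/(3\sqrt3)$, then Eq.~(\ref{DK}) is strict and reads $D<\sqrt3/2$. For $D\geq\sqrt3/2$ we therefore have $M_1=\beta_t/(3\sqrt3)$ and
\begin{equation}
s/M_1\leq\sin(3\arccos D)=(4D^2-1)\sqrt{1-D^2}.
\end{equation}
Finally, $z=9M^2$ lies outside the horizon, and there $\Delta-s^2\geq3M^2$. The corresponding constraint in Eq.~(\ref{S}) implies $|\beta|\sqrt{\Delta-s^2}\leq z$, so $\beta_t\leq3\sqrt3M$. We collect these results.

\begin{theorem}\label{t:spin}
Consider any admissible black hole, with $s>0$. A Kerr black hole with the same $\delta_s$, or the same $D$, at the same inclination has $a_K/M_K\geq a/M$. If its shadow also has the same height, then $a_K\geq a$. Furthermore, if $D\geq\sqrt3/2$, then
\begin{equation}\label{spin}
a\sin\theta_0\leq\frac{\beta_t}{3\sqrt3}\,(4D^2-1)\sqrt{1-D^2}\leq M(4D^2-1)\sqrt{1-D^2}.
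\end{equation}
Equality holds in Eq.~(\ref{spin}) for every Kerr black hole seen from the equator.
\end{theorem}

For example, $D\geq0.99$ implies $a\sin\theta_0<0.42M$ for every admissible mass function.

\section{Energy emission rate}\label{s:ee}
For $m=Me^{-k/r}$, Ref.~\cite{AG} estimates the emission rate at frequency $\omega$ as a constant times $R_s^2\omega^3/(e^{\omega/T}-1)$, and its plots show a decrease with $k$. The temperature can be written as
\begin{equation}
T=\frac{G-n_+}{4\pi r_+},\qquad G=\frac{r_+^2-a^2}{r_+^2+a^2},\qquad n_+=\frac{k}{r_+}=\ln\frac{2Mr_+}{r_+^2+a^2}.
\end{equation}
At fixed $M$ and $a$ we find $4\pi r_+^2\,dT/dr_+=1-G^2+n_+>0$. Since $r_+$ decreases strictly with $k$, so does $T$. By Theorem~\ref{t:k}, the estimated rate then decreases strictly with $k$ at every frequency, spin and inclination.

\section{Conclusion}\label{s:end}
The enhanced distortion seen in the shadows of nonsingular black holes has a common cause, which is the concavity of the mass function outside the horizon. Among the metrics (\ref{metric}) that obey the strong energy condition there, Kerr casts the least distorted shadow at given mass, spin and inclination. A spin inferred from the distortion under the Kerr hypothesis is therefore an upper bound for the whole class, and Eq.~(\ref{spin}) gives an explicit, sharp bound on the projected spin. For the standard models, the distortion grows strictly with the deviation parameter up to extremality.

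These results concern the geometric shadow seen from infinity, whose relation to an observed image depends on the emitting matter. They also rely on the form (\ref{metric}) of the metric. Whether an energy condition constrains the shape of the shadow for more general rotating black holes remains open.

\end{document}
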